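# Cocompact lattices in complete Kac–Moody groups by folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct torsion-free cocompact lattices in complete Kac–Moody groups over every finite field. The construction covers all right-angled Weyl groups, which settles the case left open by Capdeboscq and Thomas. It also covers many Weyl groups with few or no commuting generators. For each finite field, it covers all but finitely many Fuchsian Weyl groups. We further show how to combine these examples with affine pieces of type $\tilde A_n$.

## 1. Introduction

Let $A=(a_{st})_{s,t\in S}$ be a generalised Cartan matrix with Weyl group $W$, and let $m_{st}$ be the order of $st$. A subset $J\subseteq S$ is *spherical* if $W_J=\langle J\rangle$ is finite. Let $\mathcal N(A)$ be the graph on $S$ in which distinct $s,t$ are adjacent when $m_{st}<\infty$.

Let $F=\mathbb F_q$. Let $G$ be the completion, in the building topology, of a split Kac–Moody group of type $A$ over $F$, with any root datum. We ask when $G$ has a cocompact lattice.

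### Previous results

The strongest general results I know of in non-affine type are those of Capdeboscq and Thomas [CT]. They assume that $|a_{st}|,|a_{ts}|\ge2$ whenever $m_{st}=\infty$, and construct a cocompact lattice in the following cases.

- $W$ is right-angled and $q\not\equiv1\pmod4$. Their lattice is then chamber-transitive.
- $q\equiv1\pmod 4$, and $W$ is a free product of groups of order two or the reflection group of a right-angled hyperbolic polygon. The number of chamber orbits is respectively $2$ or any multiple of $8$.
- $W$ is a free product of finite special subgroups.

They leave general right-angled $W$ open when $q\equiv1\pmod4$. Earlier examples are due to Rémy–Ronan, Carbone–Cobbs and Gramlich–Horn–Mühlherr; see the account in [CT].

When $W$ is virtually free, existence can also be deduced from the theorem of Bass and Kulkarni [BK]. In type $\tilde A_n$ it is due to Borel and Harder [BH]. In the other direction, $G$ has no cocompact lattice if $A$ has an untwisted affine principal submatrix of a type other than $\tilde A_n$ [CM, Remark 4.4].

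For lattices in the full automorphism groups of hyperbolic buildings, see the survey [Th]. Such lattices need not lie in a Kac–Moody group.

### New results

A **fold** from $A$ to a generalised Cartan matrix $A'$ indexed by $S'$ is a map $f:S\to S'$ such that
$$a'_{f(s)f(t)}=a_{st}\qquad\text{whenever } m_{st}<\infty .$$
Nothing is required when $m_{st}=\infty$. Such generators may be identified, made to commute, or given any other relation.

**Theorem A.** Suppose that $A$ folds to a matrix $A'$ whose Weyl group $W'$ is a direct product of virtually free special subgroups (finite ones are allowed). Then, for every $q$, the group $G$ has a torsion-free cocompact lattice. If $W'$ is finite and the fold is surjective, there is such a lattice with exactly $\sum_{w\in W'}q^{\ell(w)}$ chamber orbits.

**Corollary B.** For every $q$, the group $G$ has a torsion-free cocompact lattice in each of the following cases.

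1. $W$ is right-angled or, more generally, erasing the edges labelled $\infty$ from its Coxeter diagram leaves a spherical diagram.
2. $S$ has a partition into sets generating virtually free groups, with $m_{st}\in\{2,\infty\}$ for $s,t$ in different parts.
3. $W$ is the reflection group of a compact hyperbolic polygon having two non-adjacent sides, on each of which the two angles sum to more than $\pi/2$. This includes every polygon with at least four sides and all angles in $\{\pi/2,\pi/3\}$.
4. $\mathcal N(A)$ is bipartite and $m_{st}=3$ on all its edges.

Case 1 alone contains all the existence cases of [CT], with no restriction on $q$ or on the Cartan entries.

The next theorem allows arbitrary angles. Put $N=2(q+1)(q^{12}-1)/(q-1)$.

**Theorem C.** If $\mathcal N(A)$ is a cycle of length at least $N!$, or a planar graph of girth at least $5\cdot N!$, then $G$ has a torsion-free cocompact lattice. In particular, for fixed $q$, among Weyl groups that are reflection groups of compact hyperbolic polygons, only finitely many can occur for a group $G$ without a cocompact lattice.

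Write $A_J$ for the principal submatrix on $J$. We use two ways of combining matrices.

- $A$ is a *graph product* of $A_{S_1},\dots,A_{S_r}$ if $S=\bigsqcup S_i$ and, for $i\ne j$, the function $m_{st}$ is constantly $2$ or constantly $\infty$ on $S_i\times S_j$.
- $A$ is a *spherical amalgam* of $A_{S_1}$ and $A_{S_2}$ if $S=S_1\cup S_2$, the set $I=S_1\cap S_2$ is spherical, and $m_{st}=\infty$ for $s\in S_1\setminus I$ and $t\in S_2\setminus I$.

**Theorem D.** Suppose that $A$ is built by iterated graph products and spherical amalgams from untwisted affine matrices and matrices as in Theorems A and C. Then $G$ has a cocompact lattice if and only if all the untwisted affine pieces are of type $\tilde A$. In that case it has a torsion-free one.

The new part of Theorem D is existence. Necessity is the result of [CM] quoted above.

Finally, we obtain few chamber orbits in the case left open in [CT].

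**Proposition E.** Let $W$ be right-angled, let $q\equiv1\pmod4$, and let $\chi$ be the chromatic number of $\mathcal N(A)$. Then $G$ has a cocompact lattice with exactly $2^\chi$ chamber orbits.

This recovers the values $2$ and $8$ of [CT], and improves $8$ to $4$ for polygons with an even number of sides.

These results are not a complete classification. For example, they do not treat compact hyperbolic triangles.

### Method

Bourdon [Bo] and Davis [Da] constructed buildings with cocompact lattices by covering constructions over other buildings. In particular, Davis replaces entries of a Coxeter matrix by $\infty$. Our problem is to make the cover a *prescribed* Kac–Moody building, with deck group *inside* the Kac–Moody group.

We do this using the Bruhat normal form. It gives coset representatives for a finite flag variety such that representatives of $s$-adjacent chambers differ by an element of the subgroup $\mathrm{SL}_2(F)$ attached to $s$. These differences make sense in any Kac–Moody group over $F$.

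## 2. Atlases

We use the standard theory of Kac–Moody groups [Ti2, Mq]. Let $\Lambda$ be the simply connected minimal Kac–Moody group of type $A$ over $F$. It is generated by the images of homomorphisms $\mathrm{SL}_2(F)\to\Lambda$, one for each $s\in S$. Write $x_s(a)$ and $x_{-s}(a)$ for the images of the upper and lower unitriangular matrices. The subgroups attached to $s$ and $t$ commute if $m_{st}=2$.

Let $B$ and $P_J$ be the standard Borel and parabolic subgroups of $\Lambda$, and let $\Delta=\Lambda/B$ be the building. For $J\subseteq S$, let $\Lambda_J$ and $B_J$ be the groups attached to $A_J$. There is a homomorphism $\iota_J:\Lambda_J\to\Lambda$ preserving the generators $x_{\pm s}(a)$. It identifies the building $\Lambda_J/B_J$ with the residue $P_J/B$. If $J$ is spherical, $\Lambda_J$ is a finite simply connected Chevalley group.

Call $\Gamma\le\Lambda$ **uniform** if it acts freely on the set of spherical residues of $\Delta$, including the chambers, and has finitely many chamber orbits. A uniform subgroup is torsion-free, since a finite group fixes a point of the CAT(0) Davis realisation and so stabilises a spherical residue.

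The group $G$ acts on $\Delta$ with compact open chamber stabilisers, and the action of $\Lambda$ factors through a homomorphism $\Lambda\to G$. Hence **a uniform subgroup of $\Lambda$ embeds in $G$ as a torsion-free cocompact lattice.** Our existence proofs use nothing else about $G$, so they also apply to the other standard completions.

Given equivalence relations $(\sim_s)_{s\in S}$ on a set, a *$J$-component* is a class of the equivalence relation generated by the $\sim_s$ with $s\in J$. The set is *connected* if it has a single $S$-component.

**Definition.** An **atlas** for $A$ consists of a finite nonempty set $\Omega$, equivalence relations $\sim_s$ on $\Omega$, and elements $g_s(x,y)\in\Lambda$ for $x\sim_s y$, subject to the following condition. For every spherical $J$ and every $J$-component $Y$, there is a *chart* $\varphi:Y\to P_J$ such that

- $x\mapsto\varphi(x)B$ is a bijection $Y\to P_J/B$;
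- $g_s(x,y)=\varphi(x)^{-1}\varphi(y)$ whenever $s\in J$ and $x\sim_s y$ in $Y$.

Taking $J=\{s\}$ shows that each $\sim_s$-class has $q+1$ elements and that $g_s(x,y)\in P_{\{s\}}$. Hence a chart on a $J$-component carries $\sim_s$-classes onto $s$-panels for all $s\in J$.

The following lemma is a form of Tits's covering theory of chamber systems [Ti1].

**Lemma 1.**

1. $A$ has an atlas if and only if $\Lambda$ has a uniform subgroup.
2. A connected atlas $\Omega$ gives a uniform subgroup $\Gamma$ with $|\Omega|$ chamber orbits.
3. If moreover a finite group $H$ acts on $\Omega$ preserving all $\sim_s$ and $g_s$, then $\Gamma$ has finite index in a subgroup of $\Lambda$ with $|H\backslash\Omega|$ chamber orbits.

*Proof.* Let $\Omega$ be an atlas. Passing to an $S$-component, assume it is connected. On $\Omega\times\Lambda$, put
$$(x,g)\sim_s(y,\ g\,g_s(x,y))\qquad\text{for }x\sim_s y.$$
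The charts for $\{s\}$ show that this is an equivalence relation. Define $p(x,g)=gB$.

Let $J$ be spherical, and let $\varphi$ be a chart on the $J$-component $Y$ of $x$. The $J$-component of $(x,g)$ is
$$\{(y,\ g\varphi(x)^{-1}\varphi(y)) : y\in Y\}.\tag{1}$$
It projects bijectively onto $Y$, and $p$ maps it bijectively onto the $J$-residue of $gB$. Thus galleries of $\Delta$ lift uniquely once a starting point is chosen, and closed galleries in spherical residues lift to closed galleries.

Every closed gallery in a building can be contracted by moves within spherical residues of rank at most two. Indeed, after repeated consecutive chambers are deleted, a closed gallery of positive length has non-reduced type. By Tits's solution of the word problem, braid moves produce two consecutive equal letters. The gallery can then be shortened within a panel.

So all closed galleries lift to closed galleries. Therefore $p$ maps each $S$-component $C$ of $\Omega\times\Lambda$ bijectively onto $\Delta$. Fix such a $C$.

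The group $\Lambda$ acts on $\Omega\times\Lambda$ by left multiplication on the second factor. This action preserves the relations, and $p$ is equivariant. Let $\Gamma$ be the stabiliser of $C$. If $(x,g),(x,g')\in C$, then $g'g^{-1}\in\Gamma$. Since $C$ projects onto $\Omega$, we get $\Gamma\backslash C\cong\Omega$.

If $\gamma\in\Gamma$ stabilises a spherical residue, it stabilises a set of the form (1). It preserves first coordinates, so it fixes $(x,g)$, and $\gamma=1$. This proves part 2.

For part 3, let $\Gamma^+$ be the stabiliser of $C$ in $H\times\Lambda$. It contains $\Gamma$ with index at most $|H|$. The same argument gives $\Gamma^+\backslash C\cong H\backslash\Omega$. The projection of $\Gamma^+$ to $\Lambda$ is the required group.

Conversely, let $\Gamma$ be uniform. Since it acts freely on chambers, we can choose a $\Gamma$-equivariant map $\sigma:\Delta\to\Lambda$ with $\sigma(c)B=c$. Put $\Omega=\Gamma\backslash\Delta$, with the images of the $s$-panels as $\sim_s$-classes. For $c,d$ in one $s$-panel, put $g_s(\Gamma c,\Gamma d)=\sigma(c)^{-1}\sigma(d)$.

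For spherical $J$, every $J$-residue maps bijectively onto a $J$-component of $\Omega$. Hence $g_s$ is well defined. Fixing $c$ and letting $d$ range over its $J$-residue gives the chart $\Gamma d\mapsto\sigma(c)^{-1}\sigma(d)$. ∎

## 3. Bruhat systems

Put $\mathbb P=F\cup\{\infty\}$. A **ruling** of a finite set is a partition into *blocks*, together with a *label* map to $\mathbb P$ that is bijective on each block. Define
$$n_s=x_s(1)x_{-s}(-1)x_s(1),\qquad b_s(a)=x_s(a)n_s\quad(a\in F),\qquad b_s(\infty)=1 .$$

Let $J$ be spherical. For a reduced expression $w=s_1\cdots s_l$ in $W_J$, put
$$X(w)=\{b_{s_1}(a_1)\cdots b_{s_l}(a_l):a_1,\dots,a_l\in F\}\subseteq\Lambda_J .$$
We use the Bruhat normal form in the Chevalley group $\Lambda_J$ [St, §§3, 8]:

- The $q^l$ displayed products are distinct.
- The *set* $X(w)$ does not depend on the reduced expression.
- $X_J=\bigsqcup_{w\in W_J}X(w)$ is a set of representatives for $\Lambda_J/B_J$.

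To recall why the second point holds, move all the $n_{s_i}$ to the right. The $n_s$ satisfy the braid relations, so $n_w=n_{s_1}\cdots n_{s_l}$ depends only on $w$. One obtains $X(w)=(U^+\cap n_wU^-n_w^{-1})\,n_w$, where $U^\pm$ are the standard opposite maximal unipotent subgroups.

It follows that multiplication is a bijection
$$X(w)\times X(v)\longrightarrow X(wv)\qquad\text{if }\ \ell(wv)=\ell(w)+\ell(v).\tag{2}$$
So, for $s\in J$, every element of $X_J$ can be written uniquely as $z\,b_s(a)$, with $a\in\mathbb P$, $z\in X(w)$ and $\ell(ws)>\ell(w)$. Define the *$s$-ruling* of $X_J$ to have blocks $\{z\,b_s(a):a\in\mathbb P\}$, where $z\,b_s(a)$ has label $a$. The set $X_J$ with these rulings depends only on $A_J$ and $F$.

**Definition.** A **Bruhat system** for $A$ is a finite nonempty set with one ruling for each $s\in S$, such that for every spherical $J$, every $J$-component is isomorphic to $X_J$. Here $\sim_s$ means lying in the same $s$-block, and isomorphisms preserve $s$-blocks and $s$-labels for all $s\in J$.

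**Lemma 2.** A Bruhat system with label maps $\lambda_s$ is an atlas, with
$$g_s(x,y)=b_s(\lambda_s(x))^{-1}\,b_s(\lambda_s(y))\in\Lambda .$$

*Proof.* Let $J$ be spherical and let $\psi:Y\to X_J$ be an isomorphism on a $J$-component. Put $\varphi=\iota_J\circ\psi$. This induces a bijection $Y\to P_J/B$. If $s\in J$ and $x\sim_s y$ in $Y$, then $\psi(x)=z\,b_s(\lambda_s(x))$ and $\psi(y)=z\,b_s(\lambda_s(y))$ with the same $z$. Hence $\varphi(x)^{-1}\varphi(y)=g_s(x,y)$. ∎

Unlike an atlas, a Bruhat system involves only the finite-type submatrices of $A$. This is what permits folding.

**Lemma 3.**

1. If $W$ is finite, $X_S$ is a connected Bruhat system for $A$.
2. If $A$ folds to $A'$, a Bruhat system for $A'$ gives one for $A$ on the same set.
3. If $A$ is block diagonal and each block has a Bruhat system, so does $A$.
4. A spherical amalgam of two matrices having Bruhat systems has a Bruhat system.
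5. If $W$ is virtually free, $A$ has a Bruhat system.

*Proof.* (1) Let $J\subseteq S$. By formula (2), $X_S$ is the disjoint union of the sets $z\,\iota_J(X_J)$, where $z\in X(w)$ and $w$ is the shortest element of $wW_J$. For such $w$, and for $v\in W_J$ and $s\in J$, we have $\ell(wvs)>\ell(wv)$ if and only if $\ell(vs)>\ell(v)$. Thus $y\mapsto z\,\iota_J(y)$ preserves $s$-blocks and $s$-labels for $s\in J$. Each $X_J$ is connected, as one sees by deleting the factors $b_{s_i}(a_i)$ from the right. So these sets are exactly the $J$-components.

(2) Let $f$ be the fold, and give $s$ the ruling of $f(s)$. Let $J$ be spherical. For distinct $s,t\in J$ we have $a'_{f(s)f(t)}=a_{st}\le0$. So $f$ is injective on $J$ and identifies $A_J$ with $A'_{f(J)}$. The $J$-components are the $f(J)$-components, and these are isomorphic to $X_J$.

(3) Take the Cartesian product of the systems, each ruling varying only its own coordinate. This is a Bruhat system because multiplication gives an isomorphism $X_{J_1}\times X_{J_2}\cong X_{J_1\sqcup J_2}$ when $J_1$ and $J_2$ commute.

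(4) Let $\Omega_1,\Omega_2$ be the systems and let $I=S_1\cap S_2$. Replace each by a disjoint union of copies so that they have the same number of $I$-components. All these components are isomorphic to $X_I$. We can therefore identify $\Omega_1$ with $\Omega_2$ so that their $s$-rulings agree for $s\in I$. Every spherical subset lies in $S_1$ or in $S_2$, so the result is a Bruhat system. (This matching of copies is as in [BK].)

(5) By Mihalik and Tschantz [MT], $W$ is virtually free if and only if every clique of $\mathcal N(A)$ is spherical and $\mathcal N(A)$ is *chordal*, that is, has no induced cycle of length at least four. If the graph is complete, use part 1. Otherwise, by Dirac's theorem on chordal graphs, it is the union of two proper induced subgraphs meeting in a possibly empty clique. Use part 4 and induction on $|S|$. ∎

**Proof of Theorem A.** By parts 5 and 3 of Lemma 3, $A'$ has a Bruhat system. By part 2, so does $A$. Lemmas 2 and 1 give a uniform subgroup. If $W'$ is finite and the fold is surjective, use $X_{S'}$. It remains connected as a system for $A$, and has $\sum_{w\in W'}q^{\ell(w)}$ elements. ∎

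**Proof of Corollary B.** In cases 1–3, the fold is the identity of $S$. We obtain $A'$ by replacing $a_{st}$ and $a_{ts}$ by $0$ for certain pairs with $m_{st}=\infty$.

In case 1, do this for all such pairs. In case 2, do it for those lying in different parts.

In case 3, $\mathcal N(A)$ is a cycle. Let $s,t$ be the two given sides. Removing them from the cycle leaves two nonempty paths. Triangulate the cycle using only chords that join one of these paths to the other, and make the replacement on the chords. Then $\mathcal N(A')$ is chordal, and its maximal cliques are the triangles of the triangulation.

The triangles at $s$ and $t$ have Coxeter labels $(m,m',2)$ with $1/m+1/m'>1/2$. Every other triangle has labels $(m,2,2)$. All of them are spherical, so $W'$ is virtually free by [MT].

In case 4, the bipartition is a fold to type $A_2$. ∎

## 4. Proof of Theorem C

Let $\Omega=\Omega_0\sqcup\Omega_0$, where $|\Omega_0|=N/2$. Any two rulings of $\Omega_0$ differ by a permutation, so their doubles differ by an even permutation of $\Omega$. Let $\mathcal R$ be the $\mathrm{Alt}(\Omega)$-orbit of rulings that contains all the doubles. Then $|\mathcal R|\le N!$.

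Let $\tau$ be a finite-type Cartan matrix on an ordered pair $(s,t)$, and let $m=m_{st}\in\{2,3,4,6\}$. The size of $X_{\{s,t\}}$ is $(q+1)(q^m-1)/(q-1)$, which divides $N/2$. So $\Omega_0$ carries a Bruhat system of type $\tau$. Its double $(r,r')\in\mathcal R\times\mathcal R$ has at least $2(q^6+1)>5$ components.

Let $E_\tau\subseteq\mathcal R\times\mathcal R$ be the $\mathrm{Alt}(\Omega)$-orbit of $(r,r')$. Every pair in $E_\tau$ is a Bruhat system of type $\tau$.

**Lemma 4.** The stabilisers of $r$ and $r'$ in $\mathrm{Alt}(\Omega)$ generate $\mathrm{Alt}(\Omega)$.

*Proof.* Let $\lambda,\lambda'$ be the label maps. Call $(x,y,z)$ *admissible* if the three points lie in distinct components, $\lambda(y)=\lambda(x)$, and $\lambda'(z)=\lambda'(x)$.

Given such a triple, let $\alpha$ cyclically permute three $r$-blocks, preserving labels, with $\alpha x=y$. Choose the third block in a fourth component. Similarly, let $\beta$ cyclically permute three $r'$-blocks with $\beta x=z$, using a fifth component. These permutations have order three, so they are even. They stabilise $r$ and $r'$ respectively.

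Panels of different types share at most one chamber, so the supports of $\alpha$ and $\beta$ meet exactly in $x$. Their commutator is therefore a $3$-cycle on $\{x,y,z\}$.

A family of $3$-cycles whose supports form a connected hypergraph on $\Omega$ generates $\mathrm{Alt}(\Omega)$. It remains to check that the admissible triples connect $\Omega$.

Every label occurs in every component. So two points with equal $\lambda$-labels in different components belong to an admissible triple. Two such points in the same component are connected through a point in another component. The same holds for $\lambda'$. Finally, for each $a\in\mathbb P$, the point $b_s(a)\in X_{\{s,t\}}$ has labels $(a,\infty)$. Hence every fibre of $\lambda$ meets the fibre $\lambda'=\infty$, and the hypergraph is connected. ∎

**Lemma 5.** Let $k\ge N!$, let $\tau_1,\dots,\tau_k$ be finite types of rank two, and let $r_0,r_k\in\mathcal R$. There exist $r_1,\dots,r_{k-1}\in\mathcal R$ with $(r_{i-1},r_i)\in E_{\tau_i}$ for all $i$.

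*Proof.* View $E_\tau$ as a bipartite graph on two copies of $\mathcal R$. The group $\mathrm{Alt}(\Omega)$ is transitive on each side, and the sides have equal size, so the graph is regular. By Lemma 4 it is connected.

By regularity, a subset $Y$ of the first side has at least $|Y|$ neighbours. If equality holds, then $Y$ and its neighbours form a union of connected components. Thus every nonempty proper $Y$ has more than $|Y|$ neighbours.

Starting from $\{r_0\}$, the set of possible $r_i$ therefore grows at each step until it is all of $\mathcal R$. It then stays equal to $\mathcal R$. ∎

**Proof of Theorem C.** The graph $\mathcal N(A)$ has no triangles, so the nonempty spherical subsets are its vertices and edges. By Lemmas 1 and 2, it suffices to assign an element of $\mathcal R$ to each vertex so that every edge carries a Bruhat system of its type.

For a cycle, apply Lemma 5 with $r_0=r_k$.

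For planar graphs we use an induction familiar from colouring problems for graphs of large girth. A nonempty planar graph of girth at least $5\cdot N!$ contains either a vertex of degree at most one, or a possibly closed path of length at least $N!$ whose interior vertices have degree two.

To see this, take a connected component of minimum degree at least two. If it is a cycle, we are done. Otherwise, suppress its vertices of degree two. This gives a plane multigraph of minimum degree at least three. By Euler's formula it has a face of length at most five, and hence a cycle of length at most five. One edge of that cycle comes from a path of the required length.

Delete the vertex of small degree, or the interior of the path, and apply induction. The assignment extends over the deleted vertex because each $E_\tau$ projects onto $\mathcal R$. It extends over the deleted path by Lemma 5.

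Finally, there are only finitely many Coxeter polygons with fewer than $N!$ sides and labels in $\{2,3,4,6\}$. ∎

## 5. Graph products and amalgams

**Lemma 6.** The class of matrices having an atlas over $F$ is closed under graph products and spherical amalgams.

*Proof.* Let $(\Omega_i,g^i_s)$ be atlases for the matrices $A_{S_i}$. We regard their transition elements and charts as $\Lambda$-valued through $\iota_{S_i}$.

*Graph products.* Put $\Omega=\prod\Omega_i$. For $s\in S_i$, let $x\sim_s y$ mean that $x_i\sim_s y_i$ and all other coordinates agree. Put $g_s(x,y)=g^i_s(x_i,y_i)$.

Let $J$ be spherical and put $J_i=J\cap S_i$. Consider only the indices with $J_i\neq\emptyset$. By the definition of a graph product, the corresponding groups $\iota_{S_i}(\Lambda_{S_i})$ commute with one another. A $J$-component is a product of $J_i$-components, with charts $\varphi_i$. Put $\varphi(x)=\prod\varphi_i(x_i)$. Commutativity gives $g_s(x,y)=\varphi(x)^{-1}\varphi(y)$.

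Write $\varphi_i(x_i)=z_i\beta_i$, with $z_i\in\iota_{J_i}(X_{J_i})$ and $\beta_i\in\iota_{S_i}(B_{S_i})$. Then $\varphi(x)B=(\prod z_i)B$, and $\prod z_i$ ranges bijectively over $\iota_J(X_J)$. So $\varphi$ is a chart.

*Spherical amalgams.* Let $I=S_1\cap S_2$. After taking disjoint copies, we can pair the $I$-components of $\Omega_1$ with those of $\Omega_2$. For each pair, choose charts $\varphi_1,\varphi_2$, and identify the two components through their bijections with $P_I/B$. This identifies $\Omega_1$ with $\Omega_2$, and the relations $\sim_s$ agree for $s\in I$.

Put $\beta(x)=\varphi_2(x)^{-1}\varphi_1(x)\in B$. For all $s\in S_2$, replace $g^2_s(x,y)$ by $\beta(x)^{-1}g^2_s(x,y)\beta(y)$. Replace each chart $\varphi$ of $\Omega_2$ by $x\mapsto\varphi(x)\beta(x)$. Both chart conditions are preserved, and now $g^1_s=g^2_s$ for $s\in I$. Every spherical subset lies in $S_1$ or $S_2$, so we have an atlas for $A$. ∎

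**Proof of Proposition E.** Since $(q+1)/2$ is odd, the subgroup of that order in a non-split torus of $\mathrm{SL}_2(F)$ acts freely on the projective line, with two orbits. Let $H_s\le\Lambda_{\{s\}}$ be this subgroup. Choose $\gamma_s\in\Lambda_{\{s\}}$ so that $H_s\sqcup H_s\gamma_s$ is a set of representatives for $\Lambda_{\{s\}}/B_{\{s\}}$.

Let $\kappa:S\to\{1,\dots,\chi\}$ be a proper colouring of $\mathcal N(A)$. Let $H=\prod_{s\in S}H_s$ be the abstract direct product, and put $\Omega=H\times\{0,1\}^\chi$. For $x=(h,\varepsilon)$, define
$$z_s(x)=\iota_{\{s\}}\big(h_s\gamma_s^{\varepsilon_{\kappa(s)}}\big).$$
Let $x\sim_s y$ mean that $x$ and $y$ agree outside the coordinates $h_s$ and $\varepsilon_{\kappa(s)}$. Put $g_s(x,y)=z_s(x)^{-1}z_s(y)$.

The elements of a spherical $J$ commute and have distinct colours. Hence $\prod_{s\in J}z_s$ is a chart on each $J$-component, exactly as in Lemma 6. The atlas is connected because every colour is used. Left multiplication by $H$ preserves all $\sim_s$ and $g_s$, and has $2^\chi$ orbits.

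Apply part 3 of Lemma 1. The image in $G$ of the resulting group contains a cocompact lattice with finite index, so it is a cocompact lattice. ∎

## 6. Affine pieces

To apply Lemma 6 in type $\tilde A$, we need more than a cocompact lattice in $\mathrm{SL}_n(F((z)))$. The lattice must have Laurent polynomial entries, and it must lift to the Kac–Moody central extension. We arrange both within the classical division algebra construction [BH].

**Proposition 7.** If $A$ has type $\tilde A_{n-1}$, then $\Lambda$ has a uniform subgroup.

*Proof.* For $n=2$ this follows from Lemmas 1–3. Let $n\ge3$, write $S=\{s_0,\dots,s_{n-1}\}$, and put $R=F[z,z^{-1}]$. We use the following known facts.

**(a)** There is a surjection $\pi:\Lambda\to\mathrm{SL}_n(R)$ given in terms of elementary matrices by
$$x_{s_i}(a)\mapsto e_{i,i+1}(a),\qquad x_{-s_i}(a)\mapsto e_{i+1,i}(a)\qquad(1\le i<n),$$
$$x_{s_0}(a)\mapsto e_{n1}(az),\qquad x_{-s_0}(a)\mapsto e_{1n}(az^{-1}).$$
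Its kernel is the central subgroup $Z=\{\prod_{s}\alpha_s^\vee(c):c\in F^\times\}$. Through $\pi$, the building $\Delta$ is the Bruhat–Tits building of $\mathrm{SL}_n(F((z)))$. See [Mq, MPS].

**(b)** In this type, $\Lambda$ is the amalgam of the groups $\Lambda_J$ with $|J|\le2$ [AM].

**(c)** For a field $L$, the stable Steinberg group $\mathrm{St}(L)$ is a central extension of $\mathrm{SL}(L)=\bigcup_m\mathrm{SL}_m(L)$ by $K_2(L)$. For a finite field $F'$, the maps $\mathrm{St}(F')\to\mathrm{SL}(F')$ and $\mathrm{St}(F'[u])\to\mathrm{SL}(F'[u])$ are isomorphisms. The tame symbol is a homomorphism $\partial:K_2(F'((z)))\to F'^\times$, which we normalise so that $\partial\{z,c\}=c$ for $c\in F'^\times$. See [We, Chapter III].

**Step 1: a lattice in $\mathrm{SL}_n(R)$.** Choose an irreducible $f\in F[z]$ of degree $n$. Put
$$u=f(z)/z\in R,\qquad k=F(u),\qquad k'=F(z).$$
The extension $k'/k$ has degree $n$. It is separable, since $f(X)-uX$ has nonzero derivative. As $1/u$ is a uniformiser at $z=0$, the completion of $k$ at $u=\infty$ is $F((z))$.

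The place $u=0$ is inert in $k'$, so its Frobenius class consists of $n$-cycles. By Chebotarev's theorem there is a second inert finite place. Let $D$ be the central division algebra of degree $n$ over $k$ with invariants $1/n$ and $-1/n$ at these two places, and $0$ elsewhere. Both local degrees of $k'/k$ are $n$, so $D\otimes_kk'\cong M_n(k')$.

Let $\mathcal O$ be an $F[u]$-order in $D$. The $R$-module $\mathcal OR^n\subset k'^n$ is finitely generated of rank $n$, hence free. After a change of basis, we therefore have $\mathcal O\subset M_n(R)$.

The group $\mathrm{SL}_1(D)$ is anisotropic over $k$. By the Behr–Harder compactness theorem [Mg, §I.3.2], $\mathrm{SL}_1(\mathcal O)$ is a cocompact lattice in $\mathrm{SL}_n(F((z)))$. It is residually finite and has finitely many conjugacy classes of finite subgroups. So it has a torsion-free subgroup $\Gamma_0\le\mathrm{SL}_n(R)$ of finite index. This subgroup acts freely on spherical residues, with finitely many chamber orbits.

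**Step 2: a splitting over $\Gamma_0$.** By Tsen's theorem, there is a finite extension $F'/F$ such that $F'(u)$ splits $D$. As in Step 1, the splitting can be chosen to map $\mathcal O$ into $M_n(F'[u])$.

Put $L=F'((z))$. By the Skolem–Noether theorem, the two resulting isomorphisms $D\otimes_kL\cong M_n(L)$ differ by conjugation by some $g\in\mathrm{GL}_n(L)$. Replacing $g$ by $\mathrm{diag}(g,\det g^{-1})$, we see that $\Gamma_0$ is conjugate in $\mathrm{SL}(L)$ to a subgroup of $\mathrm{SL}(F'[u])$. By (c), the inclusion $\Gamma_0\to\mathrm{SL}(L)$ lifts to a homomorphism $\sigma:\Gamma_0\to\mathrm{St}(L)$.

**Step 3: detecting $Z$.** Replace the elementary matrices in (a) by the corresponding generators of $\mathrm{St}(L)$. For any proper $J\subset S$, conjugation by a diagonal matrix whose entries are powers of $z$ moves the generators belonging to $J$ into $\mathrm{St}(F)=\mathrm{SL}(F)$. They therefore satisfy the relations of $\Lambda_J$. By (b), we obtain a homomorphism $\theta:\Lambda\to\mathrm{St}(L)$ lifting $\pi$.

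In the usual notation $h_{ij}$ for the Steinberg lifts of diagonal matrices,
$$\theta\Big(\prod_s\alpha_s^\vee(c)\Big)=h_{n1}(cz)\,h_{n1}(z)^{-1}\prod_{i=1}^{n-1}h_{i,i+1}(c)=h_{n1}(cz)\,h_{n1}(z)^{-1}h_{n1}(c)^{-1}=\{z,c\}.$$
The middle equality uses $\mathrm{St}(F)=\mathrm{SL}(F)$. So $\partial\circ\theta$ is injective on $Z$.

**Step 4: the lift.** Since $K_2(L)$ is central, the map
$$\pi^{-1}(\Gamma_0)\to F'^\times,\qquad\gamma\mapsto\partial\big(\theta(\gamma)\,\sigma(\pi\gamma)^{-1}\big)$$
is a homomorphism. Its kernel $\Gamma$ has finite index and meets $Z$ trivially. Thus $\pi$ maps $\Gamma$ isomorphically onto a finite-index subgroup of $\Gamma_0$, and $\Gamma$ is uniform. ∎

**Proof of Theorem D.** Suppose all the untwisted affine pieces have type $\tilde A$. They have atlases by Proposition 7 and Lemma 1. The other pieces have atlases by Sections 3 and 4. By Lemma 6, $A$ has an atlas, and Lemma 1 gives a torsion-free cocompact lattice in $G$.

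Conversely, every piece is a principal submatrix of $A$. So an untwisted affine piece of any other type excludes cocompact lattices, by [CM, Remark 4.4]. ∎

## References

[AM] P. Abramenko and B. Mühlherr, *Présentations de certaines BN-paires jumelées comme sommes amalgamées*, C. R. Acad. Sci. Paris 325 (1997).

[BK] H. Bass and R. Kulkarni, *Uniform tree lattices*, J. Amer. Math. Soc. 3 (1990).

[BH] A. Borel and G. Harder, *Existence of discrete cocompact subgroups of reductive groups over local fields*, J. reine angew. Math. 298 (1978).

[Bo] M. Bourdon, *Sur les immeubles fuchsiens et leur type de quasi-isométrie*, Ergodic Theory Dynam. Systems 20 (2000).

[CM] P.-E. Caprace and N. Monod, *A lattice in more than two Kac–Moody groups is arithmetic*, Israel J. Math. 190 (2012); arXiv:0812.1383.

[CT] I. Capdeboscq and A. Thomas, *Cocompact lattices in complete Kac–Moody groups with Weyl group right-angled or a free product of spherical special subgroups*, Math. Res. Lett. 20 (2013); arXiv:1203.2680.

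[Da] M. W. Davis, *Examples of buildings constructed via covering spaces*, Groups Geom. Dyn. 3 (2009), 279–298.

[Mg] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.

[Mq] T. Marquis, *An Introduction to Kac–Moody Groups over Fields*, EMS, 2018.

[MPS] J. Morita, A. Pianzola and T. Shibata, *Affine Kac–Moody groups as twisted loop groups obtained by Galois descent considerations*, arXiv:2105.00156.

[MT] M. Mihalik and S. Tschantz, *Visual decompositions of Coxeter groups*, Groups Geom. Dyn. 3 (2009); arXiv:math/0703439.

[St] R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.

[Th] A. Thomas, *Lattices in hyperbolic buildings*, arXiv:1204.0287.

[Ti1] J. Tits, *A local approach to buildings*, in *The Geometric Vein*, Springer, 1981.

[Ti2] J. Tits, *Uniqueness and presentation of Kac–Moody groups over fields*, J. Algebra 105 (1987).

[We] C. Weibel, *The K-book*, Amer. Math. Soc., 2013.
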